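# Two-sample testing of block models at oracle power, without recovering the communities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguen, Madrid Padilla and Amini proved a chi-squared limit for a two-sample test of unlabeled stochastic block models. Their theorem needs nearly exact community recovery, degrees at least of order $\log n$, a spectral "friendliness" condition, and balanced samples of polynomial size. We construct a test that needs none of these conditions. For graphs with about $n$ vertices and degrees of order $\nu$, its p-value is uniform up to an error $O(e^{-c\nu}+n^{-1/4})$, for any numbers of graphs. If the connectivity matrix has no near-symmetry, its power is within the same error of the limiting power of an oracle that knows every label. We prove that this power is optimal, and that with $o(n)$ graphs in one sample it is attainable exactly when $\nu\to\infty$.

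## 1. Problem and results

### 1.1 Setting

In $\mathrm{SBM}(\pi,B)$, vertices receive i.i.d. hidden labels $z_i\in[K]$ with law $\pi$. Given the labels, the edges $A_{ij}$, $i<j$, are independent Bernoulli$(B_{z_iz_j})$ variables. The number $K\ge2$ is fixed and known.

We observe independent graphs $A_{rt}\sim\mathrm{SBM}(\pi_r,B_r)$ on $n_{rt}$ vertices, for $r=1,2$ and $t\le N_r$. Permutations $\sigma$ of $[K]$ act on $\pi$ and $B$ by renaming blocks. We test
$$H_0:\quad B_1=\sigma B_2\ \text{ for some }\sigma .$$

Put $n=\min n_{rt}$ and $N=\min(N_1,N_2)$. We assume that, for a constant $\kappa\in(0,1)$ and some $\rho\in(0,1]$,
$$
\begin{gathered}
n_{rt}\le n/\kappa,\qquad \pi_{rk}\ge\kappa,\qquad \kappa\rho\le B_{r,kl}\le\min(\rho/\kappa,\,1-\kappa),\\
\max_j|B_{r,kj}-B_{r,lj}|\ge\kappa\rho\quad(k\ne l).
\end{gathered}\tag{A}
$$
The last condition says that the $K$ blocks really differ. Expected degrees are of order $\nu=n\rho$.

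Let $\mathcal E$ be the set of the $d=K(K+1)/2$ unordered pairs $e=\{k,l\}$, with $k=l$ allowed. We identify symmetric matrices with vectors in $\mathbb R^{\mathcal E}$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

### 1.2 Previous results

The best result I know for this problem is that of Nguen, Madrid Padilla and Amini [1], quoted here from the arXiv version. For two samples with a common $(\pi,B)$, their statistic converges to $\chi^2_d$ under the following conditions.

1. The largest misclassification rate among the graphs is $o_P((Nn\nu)^{-1/2})$. The optimal rate is $e^{-\Theta(\nu)}$ (see [4]), so this calls for $\nu\gtrsim\log n$. Their Appendix A assumes that bound explicitly.
2. $B$ is *friendly*: its eigenvalue gaps are $\gtrsim\rho$, and each unit eigenvector has coordinate sum bounded away from zero.
3. $N_1\asymp N_2$, and both are at most polynomial in $n$.

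They also prove consistency, but give no local power and no rate for the chi-squared approximation.

The logarithmic barrier also appears in estimation from one graph. Bickel, Choi, Chang and Zhang [2] obtain the known-label asymptotic variance when $\nu/\log n\to\infty$. The spectral estimators of [3] need $\nu\gg\sqrt n$. Assuming only $\nu\to\infty$, Liu, Wang and Yue [4] obtain optimal clustering and bound the relative error in $B$ by $O_P(\nu^{-1/2})$. With known labels that error is of order $(n\nu)^{-1/2}$.

Moment and kernel tests [5, 6, 7] cover wider models, but are not shown to attain oracle power here. In particular, Dan [5] finds sharp rates at an Erdős–Rényi null. At other nulls he detects motif-density differences of order $(Nn)^{-1/2}$, without a matching lower bound. Jochmans [8] studies estimation with $n$ fixed and $N\to\infty$.

### 1.3 New results

For positive matrices let $\operatorname{dist}(B,B')=\max_e|\log(B_e/B'_e)|$, and put $D=\min_\sigma\operatorname{dist}(B_1,\sigma B_2)$. The test has an integer parameter $J\ge1$, which the user may choose freely. We name the blocks of the second model so that $\operatorname{dist}(B_1,B_2)=D$, and assume that for some such naming
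$$\pi_1=\pi_2\qquad\text{or}\qquad N\le n^{2J-1}.\tag{B}$$
The first case covers the setting of [1] and puts no restriction on $N_1,N_2$. The second allows the block proportions to differ arbitrarily.

Let $q_e(\pi)=2\pi_k\pi_l$ if $k\neq l$, and $q_e(\pi)=\pi_k^2$ if $k=l$. Define
$$
S_r=\sum_t\binom{n_{rt}}2,\quad v_{re}=\frac{B_{re}(1-B_{re})}{S_r\,q_e(\pi_r)},\quad v_e=v_{1e}+v_{2e},\quad
\lambda=\sum_e\frac{(B_{1e}-B_{2e})^2}{v_e}.
$$
Then $v_e\asymp\rho/(Nn^2)$, and $\lambda$ is the noncentrality of the chi-squared test with known labels. Let $\chi_\alpha^2$ be the upper $\alpha$-quantile of $\chi^2_d$. The *oracle power* is $\beta_\alpha(\lambda)=P(\chi^2_d(\lambda)>\chi_\alpha^2)$.

Call $B$ *rigid* if $\operatorname{dist}(\sigma B,B)>2n^{-1/5}$ for every $\sigma\ne\mathrm{id}$.

**Theorem 1.** The randomized test of Section 2 uses only the data, $K$ and $J$. It returns a statistic $T$ and a p-value $\mathsf p$. There are constants $c,C>0$, depending only on $(K,\kappa,J)$, such that the following hold under (A) and (B), with
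$$\varepsilon=e^{-c\nu}+n^{-1/4}.$$

**(a)** Under $H_0$,
$$\sup_{0<\alpha<1}|P(\mathsf p\le\alpha)-\alpha|\le C\varepsilon .$$
If in addition $B_1$ is rigid, then $\sup_x|P(T\le x)-P(\chi^2_d\le x)|\le C\varepsilon$.

**(b)** If $B_1$ is rigid, then for every $B_2$ and $\alpha\in(0,1)$,
$$|P(\mathsf p\le\alpha)-\beta_\alpha(\lambda)|\le C_\alpha\,\varepsilon ,$$
where $C_\alpha$ depends only on $(K,\kappa,J,\alpha)$.

**(c)** Whether or not $B_1$ is rigid, $D>2n^{-1/2}\log n$ implies $P(\mathsf p=0)\ge1-C\varepsilon$.

So the chi-squared limit and oracle power hold as soon as $\nu\to\infty$, however slowly.

Theorem 1 covers every null model covered by [1]. Indeed, a permutation that fixes a friendly matrix sends each eigenvector to plus or minus itself. The nonzero coordinate sums force the plus sign, so the permutation is the identity. In particular the rows are distinct, since two equal rows could be swapped. By compactness in $B/\rho$, both conclusions hold with a constant margin. This gives the row separation in (A), and rigidity for large $n$. Part (a) also covers matrices that are not friendly, such as planted partitions.

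For the lower bounds, take a sequence of problems satisfying (A), with $n\to\infty$, $\nu$ bounded away from zero, $N_1\le N_2$ and $B_1=B_2=B$. Call this law $P_0$. For $h\in\mathbb R^{\mathcal E}$, let $P_h$ be the law with the same proportions and
$$B^h_{1e}=B_e+h_ev_{1e}/\sqrt{v_e},\qquad B^h_{2e}=B_e-h_ev_{2e}/\sqrt{v_e}.$$
Its noncentrality tends to $|h|^2$.

**Theorem 2.** Fix $\lambda>0$ and $\alpha\in(0,1)$. Let $\phi$ be a sequence of tests with $\limsup E_0\phi\le\alpha$.

**(a)** Even if $\phi$ may use all the labels,
$$\limsup\ \inf_{|h|^2=\lambda}E_h\phi\le\beta_\alpha(\lambda).$$

**(b)** If $\phi$ uses only the graphs, $\nu$ stays bounded and $N=o(n)$, then this inequality is strict.

**(c)** Let $G$ be the group of permutations fixing both $\pi_1$ and $B$. Suppose $\sum_{g\in G}g\Delta=0$ and $|\Delta|=o(N^{-1/4}\sqrt\rho/n)$. Then replacing $B_1$ by $B+\Delta$ changes the law of the observed graphs by $o(1)$ in total variation.

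Suppose that (B) holds and $\operatorname{dist}(\sigma B,B)\ge 3n^{-1/5}$ for all $\sigma\neq\mathrm{id}$, so that Theorem 1(b) applies to $P_h$. The two theorems then give three conclusions.

* If $\nu\to\infty$, our test is asymptotically maximin, even among tests that know the labels.
* If $N=o(n)$, oracle power is attainable if and only if $\nu\to\infty$.
* For prescribed error probabilities, a large constant degree already gives the optimal separation rate $\min_\sigma|B_1-\sigma B_2|\asymp\sqrt{\rho/N}/n$.

Theorem 2(c) shows that rigidity cannot be dropped from Theorem 1(b). Take two equally likely blocks, $B_{11}=B_{22}$, $\Delta=\operatorname{diag}(x,-x)$ and $N\to\infty$. The noncentrality can then diverge while no test has power above its level.

### 1.4 Method

We correct for label errors instead of trying to eliminate them. Each vertex gets three conditionally independent noisy labels, which determine their own confusion matrix. If the label error rate is $\omega$, this matrix can be estimated with error $\sqrt{\omega/n}$. That is negligible against the oracle scale $(n\nu)^{-1/2}$ as soon as $\nu\omega\to0$. Averaging over subgraphs of one common size then restores the efficiency lost by splitting the vertices. It also makes the remaining bias cancel exactly between samples from the same model.

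Several ingredients are known. These are reduced-rank spectral clustering [9], vertex splitting [10], the three-view eigenvector identity ([11, 12], and [13] for networks), inverse-confusion weights [14], and the generalized jackknife [15]. The form of the final quadratic statistic comes from [1]. Besides textbook facts, the proofs use one external result.

**Theorem LLV** ([16, Theorem 2.1]). Let a graph on $n'$ vertices have independent edges with probabilities $p_{ij}$, and let $d_*=n'\max p_{ij}$. For any $a\ge1$, the following holds with probability at least $1-(n')^{-a}$. Reduce arbitrarily the weights of the edges incident to any set of at most $10n'/d_*$ vertices. If the resulting matrix $A'$ has maximal degree $d'$, then $\|A'-EA\|\le Ca^{3/2}(\sqrt{d_*}+\sqrt{d'})$.

## 2. The test

### 2.1 The subsample estimate

Let $m=\lfloor n/(J+4)\rfloor$. A *subsample* of a graph is the subgraph induced on a uniformly random ordered list of $(J+4)m$ distinct vertices. Whatever the size of the graph, a subsample is an SBM on $(J+4)m$ vertices with the same parameters.

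Let $U_1,U_2,U_3$ be the first three groups of $m$ vertices, and let $U$ be their union. For $1\le s\le J+1$, let $W_s$ consist of the first $sm$ vertices after $U$. Ties below are broken by fixed rules.

**Stage 1: rough clusters.** Let $\bar d$ be the average degree of $A[U]$. Obtain $A'$ from $A[U]$ by zeroing the rows and columns of vertices with degree above $\bar d^{3/2}$. Let $\hat P$ be a best rank-$K$ approximation of $A'$. Partition its rows into clusters $\hat U^1,\dots,\hat U^K$ by a deterministic $K$-means algorithm with approximation factor at most 10. (Trying all $K$-tuples of rows as centres gives factor 2.) Let $B^0_{kl}$ be the average of $A'$ over $\hat U^k\times\hat U^l$.

**Stage 2: three noisy labels.** For $i\notin U$ and $h=1,2,3$, let $x^h_{il}$ be the fraction of $U_h\cap\hat U^l$ adjacent to $i$. Put
$$Y^h_i=\arg\min_k\max_l|x^h_{il}-B^0_{kl}|\in\{1,\dots,K\}.$$

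**Stage 3: correction.** For a matrix $\Lambda$ with distinct real eigenvalues, let $\Psi(\Lambda)$ have the eigenvectors as columns, ordered by increasing eigenvalue and scaled to sum to one. Write $\mathbf e_k$ for the standard basis vectors. For $W=W_s$ and $m'=|W|$, put
$$
\hat F=\frac1{m'}\sum_{i\in W}\mathbf e_{Y^1_i}\mathbf e_{Y^2_i}^\top,\qquad
\hat F'=\frac1{m'}\sum_{i\in W}Y_i^3\,\mathbf e_{Y^1_i}\mathbf e_{Y^2_i}^\top,\qquad
\hat Q=\Psi(\hat F'\hat F^{-1}),
$$
$$
w_i=\hat Q^{-1}\mathbf e_{Y_i^1},\qquad
\hat\pi[W]=\frac1{m'}\sum_{i\in W}w_i,\qquad
\hat B[W]_{kl}=\frac{\sum_{i\ne j\in W}w_{ik}w_{jl}A_{ij}}{\sum_{i\ne j\in W}w_{ik}w_{jl}} .
$$

**Stage 4: jackknife.** Let $a_1,\dots,a_{J+1}$ solve the Vandermonde system
$$\sum_s a_ss^{-i}=1\{i=0\},\qquad 0\le i\le J.\tag{1}$$
Output $\hat\pi=\hat\pi[W_1]$ and $\hat B=\sum_sa_s\hat B[W_s]$.

If any operation is undefined, or any output entry lies outside $(0,1)$, output the uniform $\hat\pi$ and $\hat B\equiv1/2$ instead.

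### 2.2 The statistic

Let $\gamma=n^{-1/2}\log n$.

1. Compute one subsample estimate $(\hat\pi^r,\hat B^r)$ from the first graph of each sample. Call these the *pilots*. To *align* an estimate, apply to it a permutation minimizing $\operatorname{dist}(\sigma\hat B,\hat B^1)$. Align the second pilot. Compute $\hat v_e$ by substituting the pilots into $v_e$.
2. Draw $\tau$ uniformly from $[n^{-1/5},2n^{-1/5}]$. Let $\hat H$ be the group generated by $\{\sigma:\operatorname{dist}(\sigma\hat B^1,\hat B^1)\le\tau\}$. Let $\hat d$ be its number of orbits on $\mathcal E$.
3. From each graph draw $n$ new independent subsamples. Let $X_{rt}$ be the average of their aligned estimates of $B$. Put $X_r=\sum_tu_{rt}X_{rt}$, where $u_{rt}=\binom{n_{rt}}2/S_r$.
4. With $O$ ranging over the orbits of $\hat H$, put
$$T=\sum_O\frac{\big(\sum_{e\in O}(X_{1}-X_{2})_e\big)^2}{\sum_{e\in O}\hat v_e}.$$
5. If $\operatorname{dist}(\hat B^1,\hat B^2)>\gamma$, set $\mathsf p=0$; we call this *screening*. Otherwise let $\mathsf p$ be the upper tail probability of $\chi^2_{\hat d}$ at $T$.

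For fixed $K$ and $J$, the running time is polynomial in $n$ and linear in $N_1+N_2$. Unlike [1], we search over all $K!$ permutations.

## 3. Analysis of one subsample

Constants depend only on $(K,\kappa,J)$ and may change from line to line. By enlarging $C$ in Theorem 1, we may assume that $\nu$, and hence $n\ge\nu$, exceeds any given constant. In particular $\rho\ge1/n$ and $\varepsilon$ is small. Put $\delta=\sqrt{(\log n)/n}$. Call an event *likely* if its complement has probability at most $Cn^{-J-4}$.

For a vertex set $V$, define the oracle statistic
$$
L(V)_e=\frac1{\binom{|V|}2q_e(\pi)}\sum_{\substack{\{i,j\}\subset V\\ \{z_i,z_j\}=e}}(A_{ij}-B_e).
$$
For a subsample, put $\bar L=\sum_sa_sL(W_s)$. Then $E|\bar L|^2\le C\rho/n^2$.

**Proposition 3.** For a subsample from $\mathrm{SBM}(\pi,B)$, there are a permutation $\sigma$ and a likely event $\mathsf E$, both determined by the subsample and its labels, with the following properties. Write $R=\sigma\hat B-B-\bar L$.

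1. On $\mathsf E$, $\ |\sigma\hat\pi-\pi|+\operatorname{dist}(\sigma\hat B,B)\le C\delta$.
2. $E|R|^2\le C\varepsilon^4\rho/n^2$.
3. $|ER|\le C\rho\,n^{-J-1}$.

The proof occupies the rest of this section. Since $|R|\le C$ always, complements of likely events contribute negligibly to parts 2 and 3.

### 3.1 The noisy labels

Let $\mathcal F$ be generated by $A[U]$ and the labels in $U$.

**Lemma 4.** There is a constant $c_0>0$ such that, on a likely $\mathcal F$-measurable event and after an $\mathcal F$-measurable renaming of the true blocks,
$$P(Y_i^h\ne z_i\mid\mathcal F,z_i)\le\omega:=e^{-c_0\nu}\qquad(i\notin U,\ h=1,2,3).$$

*Proof.* By Chernoff bounds, it is likely that every block has at least $\kappa m/2$ vertices in each $U_h$, and that $\bar d\asymp\nu$. Given the labels, put $P=(B_{z_iz_j})_{i,j\in U}$, $n'=3m$ and $d_*=n'\max_{i\neq j} P_{ij}\asymp\nu$.

Let $s=\lceil n'/d_*\rceil$. Any $s$ vertices of degree at least $12d_*$ meet at least $6sd_*$ edges. A fixed set of $s$ vertices meets at most $sd_*$ edges in expectation. By Chernoff's bound it meets at least $6sd_*$ edges with probability at most $2^{-6sd_*}\le2^{-6n'}$. By a union bound, it is likely that fewer than $s$ vertices have degree at least $12d_*$.

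Since $\bar d^{3/2}\ge12d_*$, Theorem LLV applies with $d'\le C\nu^{3/2}$. The diagonal of $P$ contributes only $O(\rho)$. It is therefore likely that
$$\|A'-P\|\le C\nu^{3/4}.\tag{2}$$

As $P$ has rank at most $K$, we get $\|\hat P-P\|_F^2\le8K\|A'-P\|^2\le C\nu^{3/2}$. Form $\bar P$ by replacing each row of $\hat P$ by its cluster centre. The matrix $P$ is a competitor in the $K$-means problem, so $\|\bar P-P\|_F^2\le C\nu^{3/2}$.

Rows of $P$ from different blocks are at distance at least $\kappa\rho\sqrt{\kappa m}$. Call a vertex *bad* if its row of $\bar P-P$ has norm at least half of this, and *good* otherwise. There are at most $Cn\nu^{-1/2}$ bad vertices. Every block contains good vertices, and good vertices of different blocks lie in different clusters. As there are $K$ clusters, we can rename the blocks so that all good vertices of block $k$ lie in $\hat U^k$.

By (2), $B^0_{kl}=B_{kl}+O(\rho\nu^{-1/4})$. Given $\mathcal F$ and $z_i=k$, the variable $x^h_{il}$ is an average of at least $cn$ independent Bernoulli variables with means $O(\rho)$. Its mean is $B_{kl}+O(\rho\nu^{-1/2})$. By Bernstein's inequality, it is within $\kappa\rho/8$ of its mean except with probability $2e^{-c\nu}$. When this holds for all $l$, the row separation in (A) gives $Y^h_i=k$. ∎

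For the rest of the section, condition on $\mathcal F$ within this event. The renaming defines $\sigma$, which we now take to be the identity. We fix the constant $c$ in the definition of $\varepsilon$ to be $c_0/8$, so that $\nu\omega+1/n\le C\varepsilon^4$.

The vectors $(z_i,Y^1_i,Y^2_i,Y^3_i)$, $i\notin U$, are i.i.d. with some law $p$. The three noisy labels use disjoint sets of edges, so they are independent given $z_i$. Let $\mathcal H$ be generated by $\mathcal F$ and all these vectors. Given $\mathcal H$, the edges with both ends outside $U$ are still independent Bernoulli$(B_{z_iz_j})$ variables.

### 3.2 The confusion matrix

Let $Q_h(a,k)=P(Y_i^h=a\mid z_i=k)$ and $y_k=E[Y_i^3\mid z_i=k]$. Then $Q_h=I+O(\omega)$ and $y_k=k+O(\omega)$. The means of $\hat F$ and $\hat F'$ are
$$F=Q_1\operatorname{diag}(\pi)Q_2^\top,\qquad F'=Q_1\operatorname{diag}(y)\operatorname{diag}(\pi)Q_2^\top.$$
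Hence $\Lambda:=F'F^{-1}=Q_1\operatorname{diag}(y)Q_1^{-1}$ and $\Psi(\Lambda)=Q_1$. Moreover $\Lambda=\Lambda_0+O(\omega)$, where $\Lambda_0=\operatorname{diag}(1,\dots,K)$. The map $\Psi$ is analytic near $\Lambda_0$, because $\Lambda_0$ has simple eigenvalues.

Fix $W=W_s$, and let $\hat p$ be the empirical law of the vectors $(z_i,Y_i^1,Y_i^2,Y_i^3)$, $i\in W$. Let $\mathsf E_1\in\mathcal H$ be the event that $|\hat p-p|\le C\delta$ for all $J+1$ choices of $W$. It is likely, by Hoeffding's inequality.

We have $\hat F'\hat F^{-1}-\Lambda=(\hat F'-\Lambda\hat F)\hat F^{-1}$. So on $\mathsf E_1$ the weights $w_i$ are defined and bounded, and
$$
\|\hat Q^{-1}-Q_1^{-1}\|\le C\|\hat F'-\Lambda\hat F\|\le C\delta .
$$
Now write
$$\hat F'-\Lambda\hat F=\frac1{m'}\sum_{i\in W}(Y^3_iI-\Lambda)\,\mathbf e_{Y_i^1}\mathbf e_{Y^2_i}^\top .$$
The summands are i.i.d., bounded and centred. If $Y_i^3=Y_i^1$, the summand equals $(\Lambda_0-\Lambda)\mathbf e_{Y_i^1}\mathbf e_{Y^2_i}^\top=O(\omega)$. The opposite case has probability at most $2\omega$. This gives the key estimate
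$$E\big[\|\hat Q^{-1}-Q_1^{-1}\|^2;\mathsf E_1\big]\le C\omega/n.\tag{3}$$

Define
$$\Gamma=\frac1{m'}\sum_{i\in W}(w_i-\mathbf e_{z_i})\mathbf e_{z_i}^\top,\qquad \theta^2=\frac1{m'}\sum_{i\in W}|w_i-\mathbf e_{z_i}|^2.$$
The ideal weights $w_i^0=Q_1^{-1}\mathbf e_{Y_i^1}$ satisfy $E[w_i^0\mid z_i]=\mathbf e_{z_i}$ and $E|w_i^0-\mathbf e_{z_i}|^2\le C\omega$. With $w_i^0$ in place of $w_i$, the matrix $\Gamma$ would be a centred i.i.d. average, and a bounded linear function of $\hat p-p$. Together with (3), this gives
$$
E[|\Gamma|^2;\mathsf E_1]\le C\omega/n,\qquad E[\theta^2;\mathsf E_1]\le C\omega,\qquad |\Gamma|\le C\delta\ \text{ on }\mathsf E_1.\tag{4}
$$

Let $\tilde\pi$ be the vector of true block frequencies in $W$. Then $\hat\pi[W]=\tilde\pi+\Gamma\mathbf 1$. So on $\mathsf E_1$ the error $|\hat\pi[W]-\pi|$ is at most $C\delta$, and its mean square there is at most $C/n$.

### 3.3 Proof of parts 1 and 2

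On $\mathsf E_1$, the denominator of $\hat B[W]_{kl}$ is $m'^2\hat\pi[W]_k\hat\pi[W]_l+O(n)\asymp n^2$. Let $c_{ij}$ be $w_{ik}w_{jl}$ divided by this denominator. Then
$$
\hat B[W]_{kl}-B_{kl}=\underbrace{\sum_{i\ne j}c_{ij}(B_{z_iz_j}-B_{kl})}_{I_1}+\underbrace{\sum_{i\ne j}c_{ij}(A_{ij}-B_{z_iz_j})}_{I_2}.
$$

*The term $I_1$.* If the terms $i=j$ are included, its numerator becomes
$$m'^2\sum_{a,b}(\operatorname{diag}\tilde\pi+\Gamma)_{ka}(\operatorname{diag}\tilde\pi+\Gamma)_{lb}(B_{ab}-B_{kl}).$$
The part containing no factor $\Gamma$ vanishes, so this is $O(n^2\rho|\Gamma|)$. The added term $w_{ik}w_{il}(B_{z_iz_i}-B_{kl})$ vanishes when $w_i=\mathbf e_{z_i}$, so it is $O(\rho|w_i-\mathbf e_{z_i}|)$. Thus $|I_1|\le C\rho(|\Gamma|+\theta/n)$. By (4), $|I_1|\le C\rho\delta$ on $\mathsf E_1$, and
$$E[I_1^2;\mathsf E_1]\le C\rho^2\omega/n=C\nu\omega\,\rho/n^2.\tag{5}$$

*The term $I_2$.* The statistic $L(W)_{kl}$ is the same sum with coefficients
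$$c^0_{ij}=\frac{1\{z_i=k,\ z_j=l\}}{m'(m'-1)\pi_k\pi_l}.$$
Both sets of coefficients are $\mathcal H$-measurable. On $\mathsf E_1$,
$$|c_{ij}-c_{ij}^0|\le Cn^{-2}\big(|w_i-\mathbf e_{z_i}|+|w_j-\mathbf e_{z_j}|+|\hat\pi[W]-\pi|+1/n\big).$$
Taking the variance given $\mathcal H$ and using (4), we obtain
$$E[(I_2-L(W)_{kl})^2;\mathsf E_1]\le C(\omega+1/n)\,\rho/n^2.\tag{6}$$
Also $|c_{ij}|\le Cn^{-2}$ on $\mathsf E_1$. By Bernstein's inequality given $\mathcal H$, it is likely that
$$|I_2|\le C\big(\sqrt{\rho\log n}/n+(\log n)/n^2\big)\le C\rho\delta.$$

Let $\mathsf E$ be the intersection of all the likely events above. On $\mathsf E$ the fallback output is not used, and part 1 holds. Part 2 follows from (5), (6) and $\sum_s a_s=1$.

### 3.4 Proof of part 3

For a law $p'$ on $[K]^4$ and a point $x=(z,Y^1,Y^2,Y^3)$, let $w(x;p')$ be the Stage 3 weight computed from $p'$. Put
$$
g(p',u)=\frac{\sum_{x,x'}\big(p'_xp'_{x'}-u\,p'_x1\{x=x'\}\big)\,w_k(x;p')\,w_l(x';p')\,B_{zz'}}{\sum_{x,x'}\big(p'_xp'_{x'}-u\,p'_x1\{x=x'\}\big)\,w_k(x;p')\,w_l(x';p')},
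$$
where $z'$ is the first coordinate of $x'$. On $\mathsf E_1$ we have $E[\hat B[W]_{kl}\mid\mathcal H]=g(\hat p,1/m')$. Since $E[w_i^0\mid z_i]=\mathbf e_{z_i}$, we also have $g(p,0)=B_{kl}$.

Consider the compact set of points $(p',0)$ for which $Y^1=Y^2=Y^3=z$ almost surely and every block has probability at least $\kappa$. The function $g$ is analytic near this set and linear in $B$. The point $(p,0)$ lies within $O(\omega)$ of the set. So all derivatives of $g$ up to order $2J+2$ are $O(\rho)$ on a ball of constant radius around $(p,0)$.

Expand $g(\hat p,1/m')$ around $(p,0)$ to total degree $2J+1$. On $\mathsf E_1$, the remainder has expected absolute value at most
$$C\rho\,E(|\hat p-p|+1/m')^{2J+2}\le C\rho n^{-J-1}.$$
The Taylor polynomial is bounded, so removing the indicator of $\mathsf E_1$ from its expectation costs $O(n^{-J-4})$.

Every mixed moment of $\hat p-p$ of positive order is a polynomial in $1/m'$ with no constant term, whose coefficients are bounded and depend only on $p$. This holds because $\hat p-p$ is centred and its joint cumulants of order $j\ge2$ are proportional to $(m')^{1-j}$. Consequently
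$$E[\hat B[W_s]_{kl};\mathsf E_1]=B_{kl}+\sum_{i=1}^Jg_i\,(sm)^{-i}+O(\rho n^{-J-1}),$$
with coefficients $g_i$ that do not depend on $s$. By (1), the jackknife cancels the middle sum. Since $E\bar L=0$, part 3 follows. ∎

## 4. Proof of Theorem 1

### Step 1: screening and alignment

Let $\mathsf E^1,\mathsf E^2$ be the events of Proposition 3 for the two pilots. For the analysis, apply the first pilot's permutation $\sigma$ to that pilot and to all aligned estimates, and conjugate $\hat H$ accordingly. This changes neither $T$ nor $\mathsf p$. On $\mathsf E^1$ we now have $\operatorname{dist}(\hat B^1,B_1)\le C\delta$.

On $\mathsf E^1\cap\mathsf E^2$, the distance used in screening is $D+O(\delta)$, and $\delta/\gamma=(\log n)^{-1/2}$ is small. So on this event screening rejects if $D>2\gamma$, and does not reject if $D\le\gamma/2$. This proves (c). From now on assume $D\le2\gamma$.

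Let $H$ be the group generated by $\{\sigma:\operatorname{dist}(\sigma B_1,B_1)\le\tau\}$. On $\mathsf E^1$ we have $\hat H=H$, unless $\tau$ is within $C\delta$ of one of the $K!$ numbers $\operatorname{dist}(\sigma B_1,B_1)$. That exception has probability at most $C\delta n^{1/5}\le C\varepsilon$. Fix a non-exceptional $\tau$. Then $H$ is deterministic, and it is trivial if $B_1$ is rigid.

For each orbit $O$ of $H$, put
$$v_O=\sum_{e\in O}v_e,\qquad (\Sigma x)_O=v_O^{-1/2}\sum_{e\in O}x_e .$$
Then $\Sigma g=\Sigma$ for $g\in H$, and $\|\Sigma\|^2\le CNn^2/\rho$.

Suppose $\mathsf E^1$ holds, and take a subsample from either model for which $\mathsf E$ holds. Write its aligned estimate as $\hat B^{\rm al}=g\sigma\hat B$, with $\sigma$ from Proposition 3. By minimality,
$$\operatorname{dist}(g\sigma\hat B,\hat B^1)\le\operatorname{dist}(\sigma\hat B,\hat B^1)\le D+C\delta .$$
Hence $\operatorname{dist}(gB_1,B_1)\le2D+C\delta\le\tau$. Thus $g\in H$, and
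$$\Sigma\hat B^{\rm al}=\Sigma\sigma\hat B.\tag{7}$$

The conclusion $g\in H$ also applies to the second pilot, so aligning it does not change the orbit sums of its variance estimates. Therefore $\sum_{e\in O}\hat v_e=(1+O(\delta))v_O$, and
$$\sqrt T=(1+O(\delta))\,|\Sigma(X_1-X_2)|\qquad\text{on }\mathsf E^1\cap\mathsf E^2.\tag{8}$$

### Step 2: the bias

Let $\mathcal G$ be generated by the first graph of sample 1, its labels, and the choice of its pilot subsample. Condition on $\mathcal G$, within $\mathsf E^1$.

Let $x$ denote a graph on $(J+4)m$ vertices together with its labels. Let $P_{(r)}$ and $E_{(r)}$ refer to its law under model $r$. Define
$$f_r(x)=\Sigma\big(\hat B^{\rm al}(x)-B_r-\bar L_r(x)\big),\qquad b_r=E_{(r)}f_r,$$
where $\bar L_r$ is $\bar L$ with parameters $(\pi_r,B_r)$. By (7), under model $r$,
$$|f_r-\Sigma R|\le C\|\Sigma\|\,1_{\mathsf E^c}.\tag{9}$$
Proposition 3 then gives
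$$E_{(r)}|f_r|^2\le C\varepsilon^4N,\qquad |b_r|\le C\sqrt N\,n^{-J}.\tag{10}$$

We claim that
$$|b_1-b_2|\le C\varepsilon^2(1+\sqrt\lambda).\tag{11}$$
If $N\le n^{2J-1}$, this follows from (10), because $n^{-1/2}\le\varepsilon^2$.

Suppose instead that $\pi_1=\pi_2$. Then $f_1-f_2$ is the image under $\Sigma$ of the vector with coordinates
$$(B_2-B_1)_e\sum_sa_s\big(1-\tilde q_e(W_s)/q_e(\pi_1)\big),$$
where $\tilde q_e(W)$ is the fraction of pairs in $W$ of type $e$. This fraction has mean $q_e(\pi_1)$ and variance $O(1/n)$. Hence
$$E_{(2)}f_1=b_2,\qquad E_{(2)}|f_1|^2\le C(\varepsilon^4N+\lambda/n).$$

Let $\mathsf h^2=\sum_x\big(\sqrt{P_{(1)}(x)}-\sqrt{P_{(2)}(x)}\big)^2$. This is at most 2, and at most the Kullback–Leibler divergence. The labels have the same law in both models, so that divergence is at most $Cn^2|B_1-B_2|^2/\rho\le C\lambda/N$. By Cauchy–Schwarz,
$$
\begin{aligned}
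|b_1-b_2|=|E_{(1)}f_1-E_{(2)}f_1|
&\le\mathsf h\,\big(2E_{(1)}|f_1|^2+2E_{(2)}|f_1|^2\big)^{1/2}\\
&\le C\mathsf h\,\big(\varepsilon^2\sqrt N+\sqrt{\lambda/n}\big)\le C\varepsilon^2\sqrt\lambda .
\end{aligned}
$$
This proves (11), with no restriction on $N$ in this case.

### Step 3: reduction to the oracle statistic

Let $L_{rt}$ be $L$ evaluated on the whole graph $A_{rt}$. Let $x_1,\dots,x_n$ be the subsamples used for $X_{rt}$. Then
$$\Sigma X_{rt}=\Sigma B_r+\Sigma L_{rt}+b_r+\zeta_{rt},$$
where
$$\zeta_{rt}=\frac1n\sum_{i}\big(f_r(x_i)-b_r\big)+\frac1n\sum_i\Sigma\big(\bar L_r(x_i)-L_{rt}\big).$$

Each $W_s$ is a uniformly random subset, and $\sum_s a_s=1$. So, given the graph and its labels, the variables $\bar L_r(x_i)$ are i.i.d. with mean $L_{rt}$. The second average is therefore centred, with mean square at most $\|\Sigma\|^2E|\bar L_r|^2/n\le CN/n$.

By (9), (10) and Jensen's inequality, the first average has mean square at most $C\varepsilon^4N$ on $\mathsf E^1$. Thus $E[|\zeta_{rt}|^2;\mathsf E^1]\le C\varepsilon^4N$. This includes $(r,t)=(1,1)$, because (9) is a pointwise bound and $R$, $\mathsf E$ do not involve the pilot.

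Given $\mathcal G$, the variables $\zeta_{rt}$ with $(r,t)\ne(1,1)$ are independent. They are centred, because every subsample from sample $r$ has law $P_{(r)}$, whatever the size of its graph. Also $\sum_tu_{rt}=1$ and $\sum_tu_{rt}^2\le C/N$. Treating $\zeta_{11}$ separately, we get
$$\Sigma(X_1-X_2)=\mu+\xi+(b_1-b_2)+\zeta,\qquad E[|\zeta|^2;\mathsf E^1]\le C\varepsilon^4,\tag{12}$$
where
$$\mu=\Sigma(B_1-B_2),\qquad \xi=\Sigma\Big(\sum_tu_{1t}L_{1t}-\sum_tu_{2t}L_{2t}\Big).$$

### Step 4: Gaussian approximation

Let $Z$ be a standard Gaussian vector of the same dimension as $\xi$. Let $\tilde M_{re}$ be the number of vertex pairs of type $e$ in sample $r$. Its mean is $M_{re}=S_rq_e(\pi_r)$, and $\operatorname{Var}(\tilde M_{re}/M_{re})\le C/n$.

Given all labels, the coordinates $\xi_O$ involve disjoint sets of edges, so they are independent. Each is a sum of independent centred terms bounded by $C(Nn\nu)^{-1/2}$. Its conditional variance is
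$$s_O^2=\sum_r\sum_{e\in O}\frac{v_{re}}{v_O}\,\frac{\tilde M_{re}}{M_{re}} .$$
Hence $Es_O^2=1$ and $E|s_O^2-1|\le Cn^{-1/2}$.

By the Berry–Esseen theorem, the conditional Kolmogorov distance from $\xi_O$ to $N(0,1)$ is at most $C(n^{-1/2}+|s_O^2-1|)$. (The bound is trivial if $s_O^2<1/2$.) Replace the coordinates by Gaussians one at a time. Since line sections of a convex set are intervals,
$$\sup_{\mathcal C\text{ convex}}|P(\xi\in\mathcal C)-P(Z\in\mathcal C)|\le Cn^{-1/2}.\tag{13}$$

We also use the bound
$$P(x\le|\mu+Z|\le x+s)\le Cs\qquad\text{for all }\mu,\ x,\ s>0.\tag{14}$$
To see it, split according to which coordinate of $\mu+Z$ is largest in absolute value, and condition on the others. That coordinate must then lie in two intervals, each of length at most $s\sqrt d$.

### Step 5: conclusion

In both (a) and (b) we have $|\mu|^2=\lambda$. In (a) both sides vanish, and in (b) the group $H$ is trivial.

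*Suppose $\lambda\le1/\varepsilon$.* By Markov's inequality, outside an event of probability $C\varepsilon$ the event $\mathsf E^1\cap\mathsf E^2$ holds, $|\zeta|\le\varepsilon$, and $|\xi|\le\varepsilon^{-1/2}$. Since $\delta\le C\varepsilon^{3/2}$, relations (8), (11) and (12) then give $\big|\sqrt T-|\mu+\xi|\big|\le C\varepsilon$. By (13) and (14),
$$\sup_x\big|P(T\le x)-P(|\mu+Z|^2\le x)\big|\le C\varepsilon.\tag{15}$$
Under $H_0$, on $\mathsf E^1\cap\mathsf E^2$, screening does not reject and $\hat d=\dim Z$. Averaging over $\tau$ proves (a).

*Suppose $\lambda>1/\varepsilon$.* By (11), $|b_1-b_2|\le\sqrt\lambda/4$ on $\mathsf E^1$. By Markov's inequality, $|\xi+\zeta|\le\sqrt\lambda/4$ and $|Z|\le\sqrt\lambda/4$, each with probability at least $1-C\varepsilon$. So $T$ and $|\mu+Z|^2$ each exceed $\lambda/16$ with probability at least $1-C\varepsilon$. We may assume $1/(16\varepsilon)>\chi_\alpha^2$, since otherwise (b) is trivial.

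Thus, for rigid $B_1$ and $D\le2\gamma$, in both cases
$$|P(T\ge\chi_\alpha^2)-\beta_\alpha(\lambda)|\le C_\alpha\varepsilon.\tag{16}$$

If $D\le\gamma/2$, screening is inactive on $\mathsf E^1\cap\mathsf E^2$, and (b) follows. If $D>\gamma/2$, then $\lambda\ge cNn\nu D^2\ge c\log^2n$, so $\beta_\alpha(\lambda)\ge1-C_\alpha/n$. The test then rejects with probability at least $1-C_\alpha\varepsilon$, by (16) if $D\le2\gamma$ and by (c) otherwise. This proves (b). ∎

**Remark (estimation).** Take one graph with rigid $B$, and let $X$ be the average of its $n$ aligned subsample estimates. Equation (7), Proposition 3 and the averaging in Step 3 give, after one permutation,
$$X=B+L(\text{whole graph})+O_P(\varepsilon^2\sqrt\rho/n).$$
So a polynomial-time estimator is asymptotically normal with the known-label variance whenever $\nu\to\infty$. For rigid models, this removes the condition $\nu/\log n\to\infty$ under which that variance is attained in [2].

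## 5. Proof of Theorem 2

Here constants may also depend on $\alpha$, $\lambda$ and the assumed bounds on $\nu$. Let $\xi$ be the vector from Step 3, under $P_0$ and with $H$ trivial. The proof of (13) needs only that $\nu$ is bounded away from zero. So $\xi\Rightarrow Z\sim N(0,I_d)$.

### Part (a)

Let $Y_{re}$ be the number of edges of type $e$ in sample $r$, and put $\Delta_{re}=B^h_{re}-B_e$. With the labels observed,
$$\log\frac{dP_h}{dP_0}=\sum_{r,e}\Big[Y_{re}\log\Big(1+\frac{\Delta_{re}}{B_e}\Big)+(\tilde M_{re}-Y_{re})\log\Big(1-\frac{\Delta_{re}}{1-B_e}\Big)\Big].$$
We have $\Delta_{re}/B_e\to0$ and $\sum_{r,e}\Delta_{re}^2/v_{re}=|h|^2$. Also $\tilde M_{re}/M_{re}\to1$ and $Y_{re}/(M_{re}B_e)\to1$ in probability. A second-order expansion gives, uniformly on $|h|^2=\lambda$,
$$\log\frac{dP_h}{dP_0}=h^\top\xi-\lambda/2+o_{P_0}(1).$$

Let $\mathcal L$ be the average of $dP_h/dP_0$ over this sphere. Then $\mathcal L=\ell(|\xi|)+o_{P_0}(1)$, where $\ell(|x|)$ is the spherical average of $e^{h^\top x-\lambda/2}$. The function $\ell$ is continuous and strictly increasing. Since $\mathcal L\ge0$ and $E_0\mathcal L=1=E\ell(|Z|)$, the sequence $\mathcal L$ is uniformly integrable.

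Put $\phi^*=1\{|\xi|>\chi_\alpha\}$. Then $E_0\phi^*\to\alpha$ and $E_0[\phi^*\mathcal L]\to\beta_\alpha(\lambda)$. For a constant $c_1>0$,
$$(\phi^*-\phi)\big(\ell(|\xi|)-\ell(\chi_\alpha)\big)\ge c_1\Phi,$$
where
$$\Phi=\phi\,1\{|\xi|\le\chi_\alpha/2\}+(1-\phi)\,1\{|\xi|\ge2\chi_\alpha\}.$$
By uniform integrability, $E_0[(\phi^*-\phi)(\mathcal L-\ell(\chi_\alpha))]\ge c_1E_0\Phi-o(1)$. Using $E_0\phi\le\alpha+o(1)$, we conclude that
$$\inf_{|h|^2=\lambda}E_h\phi\le E_0[\phi\mathcal L]\le\beta_\alpha(\lambda)-c_1E_0\Phi+o(1).\tag{17}$$
This proves (a).

### Part (b)

By (17), it suffices to show that $\liminf E_0\Phi>0$. We show that relabeling isolated edges moves $\xi$ substantially without changing the graphs.

Call an edge in sample 1 *eligible* if it is a whole connected component and both its labels lie in $\{1,2\}$. In graph $t\le N$, let $x_t,y_t,x'_t$ count the eligible edges of types $\{1,1\}$, $\{1,2\}$, $\{2,2\}$.

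Given labels with all blocks of size at least $\kappa n/2$, each count has mean at least $cn$, because $\nu\asymp1$. Changing one edge changes a count by at most 2, so the Efron–Stein inequality bounds its variance by $Cn$. Let $\mathsf T$ be the event that all $3N$ counts are at least $cn/2$. Chebyshev's inequality gives $P_0(\mathsf T^c)\le CN/n\to0$.

Let $\mathcal K$ be generated by all graphs, the set of eligible edges, the labels of all vertices not on eligible edges, and the block sizes in every graph. Given $\mathcal K$, the sums $x_t+y_t+x_t'$ and $2x_t+y_t$ are fixed. So $\mathbf x=(x_t)_t$ determines the other counts and $\xi$.

Put $o_{kl}=B_{kl}/(1-B_{kl})$. The joint probability of a graph and its labels is a function of the block sizes times the product of $o_{z_iz_j}$ over the edges. The conditional law of $\mathbf x$ is therefore
$$\psi(\mathbf x)\propto\prod_t\frac{o_{11}^{x_t}\,(2o_{12})^{y_t}\,o_{22}^{x'_t}}{x_t!\;y_t!\;x'_t!}.$$

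Let $s=\lceil C_1\sqrt{n/N}\rceil$. Replacing $\mathbf x$ by $\mathbf x\pm s\mathbf 1$ changes each triple of counts by $\pm(s,-2s,s)$. It changes the coordinate $\xi_{\{1,1\}}$ by at least $cNs/\sqrt{Nn}$, which exceeds $3\chi_\alpha$ for a large constant $C_1$.

For integers $0\le j\le k$ with $k\ge1$,
$$\frac{k!^2}{(k+j)!\,(k-j)!}=\prod_{i=1}^j\frac{k-j+i}{k+i}\ge(1-j/k)^j.$$
Hence, on $\mathsf T$,
$$\psi(\mathbf x+s\mathbf 1)\,\psi(\mathbf x-s\mathbf 1)\ge e^{-CNs^2/n}\,\psi(\mathbf x)^2 .$$
As $Ns^2/n$ is bounded, this gives $\psi(\mathbf x)\le C\big(\psi(\mathbf x+s\mathbf 1)+\psi(\mathbf x-s\mathbf 1)\big)$.

If $|\xi|\le\chi_\alpha/2$ at $\mathbf x$, then $|\xi|\ge2\chi_\alpha$ at both shifted points. Summing over such $\mathbf x$ gives
$$P_0(|\xi|\le\chi_\alpha/2,\ \mathsf T\mid\mathcal K)\le C\,P_0(|\xi|\ge2\chi_\alpha\mid\mathcal K).$$
The rejection probability $\phi$ is $\mathcal K$-measurable. Multiply by $1-\phi$, take expectations, and add $E_0[\phi;|\xi|\le\chi_\alpha/2]$ to both sides. This yields
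$$P_0(|\xi|\le\chi_\alpha/2)-o(1)\le CE_0\Phi .$$
The left side has a positive limit, which proves (b).

### Part (c)

The models $(\pi_1,B+g\Delta)$, $g\in G$, are renamings of one another, so they give the same law to a graph. Let $\bar P$ be their uniform mixture, as a law for one graph together with its labels. Let $P$ be the corresponding law under $(\pi_1,B)$. For independent uniform $g,g'\in G$,
$$
1+\chi^2(\bar P\,\|\,P)=E_{z,g,g'}\prod_{i<j}(1+\Theta_{ij})\le E_{z,g,g'}\,e^{\Theta},
$$
where
$$\Theta_{ij}=\frac{(g\Delta)_{z_iz_j}(g'\Delta)_{z_iz_j}}{B_{z_iz_j}(1-B_{z_iz_j})},\qquad \Theta=\sum_{i<j}\Theta_{ij}.$$

We have $|\Theta|\le Cn^2|\Delta|^2/\rho=o(N^{-1/2})$. Also $E\Theta=0$, because $\sum_gg\Delta=0$. The inequality $e^\Theta\le1+\Theta+\Theta^2$, valid for $|\Theta|\le1$, gives $\chi^2(\bar P\|P)=o(1/N)$, uniformly over the graphs.

For the $N$ graphs of sample 1 together, the divergence is $(1+o(1/N))^N-1=o(1)$. Discarding the labels cannot increase it, and the law of sample 2 is unchanged. This proves (c). ∎

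## 6. Limitations

As in [1], $K$ is fixed and known, and the graph sizes are comparable. At a fixed degree $\nu$, our bound on the level error is exponentially small in $\nu$ but does not tend to zero with $n$. For non-rigid matrices we prove calibration and consistency, but not an optimal separation rate. The constants have not been optimized.
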